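\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\begin{document}

\title{Crest Heights and an Exact Sum Rule for a Refracted Gaussian Seaway}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random currents concentrate the energy of a directionally spread sea into lumps, and so raise the probability of freak waves. Existing predictions of the crest height distribution postulate a law for the lumps and fit its width to simulations. Here the law is derived from the ray dynamics, in the small-angle, white-noise limit. For small freak index $\gamma$ the energy density is proved to be asymptotically Gaussian, with a variance proportional to $\gamma^3$ instead of the $\gamma^2$ previously assumed. A crest height distribution with no adjustable parameter follows, valid up to arbitrarily large fixed enhancements over the Rayleigh prediction. Its coefficient is not the one given by first-order scattering theory, however small $\gamma$ may be. It grows with distance toward a limit that we obtain in closed form, nearly three times the first-order value for Gaussian-correlated eddies. For arbitrary $\gamma$ we find an exact sum rule for the intensity covariance integrated over distance. We also determine the long-distance decay of the variance, with its constant, and show that the lumps decorrelate linearly in both position and wave speed.
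\end{abstract}

\maketitle

\section{Introduction}

The danger posed by freak waves is set by the tail of the crest height distribution. This tail is difficult to measure, and must largely be supplied by theory. The baseline is the linear random sea of Longuet-Higgins~\cite{lh}. For a narrow spectrum and elevation variance $\sigma^2$, a crest exceeds the height $H$ with probability
\begin{equation}
P_{\rm Rayleigh}(H)=e^{-h},\qquad h=H^2/2\sigma^2 .
\end{equation}
The customary freak wave threshold $H=4.4\sigma$ corresponds to $h\approx 9.7$.

Currents change this picture even for linear waves. White and Fornberg~\cite{wf} showed that a plane wave crossing random eddies develops caustics after a characteristic distance $L$. Heller, Kaplan, and Dahlen~\cite{hkd} gave the incoming sea an angular spread $\Delta\theta$, which softens the caustics into lumps of the normalized ray density $I$. Taking the sea to be locally Rayleigh, they obtained
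\begin{equation}
P(H)=\E\, e^{-h/I},
\label{mix}
\end{equation}
where $\E$ is the average over the currents. Everything then depends on the law of $I$. In Ref.~\cite{hkd} it was assumed to be Gaussian, with a standard deviation $\epsilon$ proportional to the freak index $\gamma=\delta\theta/\Delta\theta$, where $\delta\theta$ is the rms deflection at distance $L$. Simulations gave $\epsilon\approx0.25\gamma$. The effective freak index was argued to decay as $(L/y)^{1/2}$ with the distance $y$.

Later work has taken three directions. Ying, Zhuang, Heller, and Kaplan~\cite{ying} replaced the Gaussian by a $\chi^2$ law with a fitted number $45/\gamma^2$ of degrees of freedom, so that $P(H)$ becomes a K-distribution. Wang, Villas B\^oas, Vanneste, and Young~\cite{u2h} calculated the wave height anomaly to first order in the current, and found a variance proportional to $(\Delta\theta)^{-3}$ for directional seas. Garnier, Picozzi, and Torres~\cite{gpt}, in an optical setting, derived a closed partial differential equation for the intensity covariance that includes all orders of scattering. They solved it numerically and expanded it at short distance. Thus the available crest height laws are fitted, the explicit variance is perturbative, and the nonperturbative theory is a numerical one for the second moment.

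In this paper we derive the law of $I$ at small $\gamma$, with enough control of its tails to evaluate (\ref{mix}) where the enhancement is large. We also integrate the equation of Ref.~\cite{gpt} over distance in closed form, for every $\gamma$. The main tool for the latter is a change of clock that removes the current correlation function from the relative motion of two rays. The same two-point operator occurs in Dupree's theory of plasma clumps~\cite{dupree}, where Laval and Pesme~\cite{lp} treated a stationary problem with a cosine correlation in closed form. No priority is claimed for the change of variable itself.

Sec.~\ref{secthy} defines the model and states the results. The sum rule is proved in Sec.~\ref{sectwo}, the crest height law in Sec.~\ref{secsmall}, and the long-distance results in Sec.~\ref{seclong}. Sec.~\ref{secfine} treats fine structure and finite bandwidth. Secs.~\ref{secqual} and \ref{secconc} discuss orders of magnitude and open questions.

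\section{Theory}
\label{secthy}

\subsection{Refraction}

Waves of group speed $v$ travel along $y$ through a steady random current with stream function $\psi$, rms speed $u_0\ll v$, and correlation length $\xi$. The curvature of a ray is the vorticity divided by $v$~\cite{dysthe}. When $u_0/v\to0$ at fixed $\gamma$, the angles are small and the vorticity acts as a white noise in $y$~\cite{kw,wf,gpt}. We take this standard limit, together with (\ref{mix}), as the definition of the model. No further approximation is made.

Define $\kappa$ and $C$, with $C(0)=1$, by
\[
\kappa\, C(x/\xi)=v^{-2}\int dy\;\partial_x^4\,\E[\psi(0,0)\psi(x,y)] .
\]
We measure $x$ in units of $\xi$, forward distance in units of $\ell=(\xi^2/\kappa)^{1/3}$, and angles in units of $\theta_*=\xi/\ell$. The position $X$ and direction $P$ of a ray then obey
\begin{equation}
dX=P\,dt,\qquad dP=W(X,dt),\qquad
\E\,W(x,t)W(x',t')=C(x-x')\min(t,t'),
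\label{rays}
\end{equation}
with $W$ a centered Gaussian field. These equations generate a smooth, area-preserving flow~\cite{kunita}. The two parameters are
\[
\Delta=\Delta\theta/\theta_*\propto1/\gamma,\qquad T=y/\ell\propto y/L .
\]

We require only that $C$ be an even, positive definite Schwartz function with $C(0)=1$ and $\int C\,dr=0$. Then $m=-C''(0)>0$ and $1-C(r)\ge\min(r^2,1)/K$. Here and below $K$ denotes a positive constant that may change from line to line. Two functions will recur:
\begin{equation}
\bar C(r)=\frac1r\int_0^rC(r')\,dr',\qquad
\rho(r)=\int_0^r[1-C(r')]\,dr'=r\,[1-\bar C(r)] .
\end{equation}
The first decreases rapidly. The second is increasing, with $\rho\sim mr^3/6$ near zero, and satisfies
\begin{equation}
|\rho(r)-\rho(r')|\ge\min(|r-r'|^3,|r-r'|)/K .
\label{rholow}
\end{equation}

\subsection{Averaging}

Let $g_b(p)=(2\pi b)^{-1/2}e^{-p^2/2b}$, with primes denoting derivatives in $p$. The incoming phase space density is $g_{\Delta^2}(p)$, uniform in $x$, and it is conserved along rays. The density at an observation point is therefore found by tracing rays backward from that point. Reversal of $t$ and $P$ leaves (\ref{rays}) unchanged in law. So for each $T$ we may write
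\begin{equation}
I=\int dp\;g_{\Delta^2}\big(P_T(p)\big),
\label{back}
\end{equation}
where $(X_t(p),P_t(p))$ solves (\ref{rays}) starting from $(0,p)$.

Each $P_t(p)$ is a standard Brownian motion. Hence, with $b(t)=\Delta^2+T-t$, the process $M_t=\int dp\,g_{b(t)}(P_t(p))$ is a continuous martingale with $M_0=1$ and $M_T=I$. By It\^o's formula its quadratic variation is
\begin{equation}
[M]_T=\int_0^T\|\nu_t\|^2dt,\qquad
\nu_t=\int dp\;g'_{b(t)}(P_t(p))\,\delta_{X_t(p)},
\label{qv}
\end{equation}
where $\|\nu\|^2=\iint C(x-x')\nu(dx)\nu(dx')\ge0$.

The sheared field $\int_0^tW(x+pu,du)$ has the same law as $W$. This Galilean invariance means that
\begin{equation}
Y_p=X_t(p)-pt,\qquad B_p=P_t(p)-p
\end{equation}
are jointly stationary in $p$. Each is a centered Gaussian variable, with variance $t^3/3$ and $t$ respectively.

The separation $(r_t,s_t)$ of two rays in position and direction is a diffusion,
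\begin{equation}
dr=s\,dt,\qquad ds=\sqrt{2[1-C(r)]}\;d{\cal B},
\label{pair}
\end{equation}
where ${\cal B}$ is a Brownian motion. Its coefficients are Lipschitz, so its law is unique. We write
\[
\langle F\rangle_t=\int ds_0\;\E F(r_t,s_t),
\]
with $r_0=0$ unless otherwise stated. For $t>0$ we have $\langle|C|\rangle_t<\infty$, since $r_t-s_0t$ has Gaussian tails uniformly in $s_0$.

Now take the mean of $\|\nu_t\|^2$ at a given value of $b$. By Galilean invariance the common direction of the two rays may be integrated out, using $\int g_b'(p)g_b'(p+s)\,dp=-g_{2b}''(s)$. The result is
\begin{equation}
Q(t,b)=-\langle C(r)g_{2b}''(s)\rangle_t\ge0,\qquad
\epsilon^2(T)\equiv{\rm Var}\,I=\int_0^TQ(t,\Delta^2+T-t)\,dt .
\label{var}
\end{equation}
Since $\partial_bg_{2b}=g_{2b}''$, the function
\begin{equation}
q(t,b)=\int_b^\infty Q(t,b')\,db'=\langle C(r)g_{2b}(s)\rangle_t
\label{qdef}
\end{equation}
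is nonnegative and nonincreasing in $b$.

\subsection{Analytical Results}

\emph{Crest heights.} Define
\begin{equation}
c(T)=c_0+\int_0^T\langle C\rangle_t\,dt,\qquad
c_0=\int\bar C\,dr,\qquad
c_\infty=-\int\ln(1-\bar C)\,dr .
\label{cdef}
\end{equation}
Fix $T>0$ and let $\Delta\to\infty$, that is, $\gamma\to0$. Then
\begin{equation}
\epsilon^2=[1+o(1)]\,\frac{c(T)}{4\sqrt\pi\,\Delta^3},\qquad
\E\,e^{z(I-1)/\epsilon}\to e^{z^2/2}\quad\text{for every real }z .
\label{clt}
\end{equation}
Moreover, for every fixed $A>0$ and uniformly in $3\le h\le A\Delta^{3/2}$,
\begin{equation}
\ln\frac{P(H)}{P_{\rm Rayleigh}(H)}=[1+o(1)]\;\frac{c(T)\,h(h-2)}{8\sqrt\pi\,\Delta^3}.
\label{main}
\end{equation}
Because $A$ is arbitrary, (\ref{main}) covers enhancement factors of any fixed size. These set in at $H/\sigma\sim\gamma^{-3/4}$.

The function $c(T)$ is nondecreasing, with $c(0^+)=c_0>0$ and
\begin{equation}
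0\le c_\infty-c(T)\le K/T .
\label{climit}
\end{equation}
First-order scattering theory~\cite{u2h} gives only the term $c_0$. Expanding the logarithm, $c_\infty=\sum_{n\ge1}n^{-1}\int\bar C^n dr$, we see that $c_0$ is the first term of a series containing no small parameter. In particular $c_\infty>c_0$, since $-\ln(1-z)>z$ for $0\neq z<1$.

\emph{Sum rule.} For every $\Delta>0$ and every separation $x$,
\begin{equation}
\begin{split}
\Sigma(x)\equiv\int_0^\infty dT\;{\rm Cov}[I(x,T),I(0,T)]
&=\int dr\;C(r)\,G\big(\rho(r)-\rho(x)\big),\\
G(z)&=\int_0^\infty d\tau\;g_{2\Delta^2\tau^2+2\tau^3/3}(z).
\end{split}
\label{sum}
\end{equation}
The excess kurtosis of the surface elevation is $3\epsilon^2$. Its integral over distance is therefore exactly $3\ell\,\Sigma(0)$, at any freak index.

\emph{Long distances.} For every fixed $\Delta>0$, as $T\to\infty$,
\begin{equation}
\int_T^\infty\epsilon^2(T')\,dT'=[1+o(1)]\,\frac{c_\infty}{2\sqrt{\pi T}} .
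\label{far}
\end{equation}
Averaged over any window $[T,(1+\delta)T]$ with $\delta>0$ fixed, the variance thus follows the law $c_\infty/(4\sqrt\pi\,T^{3/2})$. The estimates of Ref.~\cite{hkd} would give $1/T$.

\emph{Fine structure.} For fixed $\Delta$ and $x\to0$,
\begin{equation}
\Sigma(0)-\Sigma(x)=[1+o(1)]\,\frac{\sqrt{3\pi}}{2\Delta}\,|x| ,
\label{cusp}
\end{equation}
whatever the function $C$. The covariance between two wave speeds has a similar cusp, given in (\ref{band}).

\section{Two-Ray Statistics}
\label{sectwo}

\subsection{Change of Clock}

Consider the process $dR=S\,d\tau$, $dS=\sqrt2\,d{\cal B}$, started from $(\rho(r_0),s_0)$. It describes two independently scattered rays. The expected time it spends per unit $R$, at displacement $z$ from its starting point, is $\Gamma(z,s_0)$, where
\begin{equation}
\Gamma(z,s)=\int_0^\infty d\tau\;g_{2\tau^3/3}(z-s\tau)\le\frac{K}{|z|^{1/3}+|s|}.
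\label{gam}
\end{equation}

To prove the bound, note that the times with $|z-s\tau|\ge|s|\tau/2$ contribute at most $\Gamma(0,s/2)=K/|s|$. The remaining times lie within a factor of 2 of $z/s$. There the variance is comparable to $(z/s)^3$, and the integral over $\tau$ is again at most $K/|s|$. If $|s|\le|z|^{1/3}$, split the integral instead at $\tau=|z|^{2/3}/2$. The integrand is at most $K/|z|$ below this point and $K\tau^{-3/2}$ above it, which gives $K|z|^{-1/3}$.

Combining (\ref{gam}) with (\ref{rholow}), we have, uniformly in $r_0$,
\begin{equation}
\int dr\,|C(r)|\,\Gamma\big(\rho(r)-\rho(r_0),s\big)\le K\lambda(s),\qquad
\lambda(s)=\frac{\ln(2+1/|s|)}{1+|s|}.
\label{lam}
\end{equation}
Note that $\lambda$ is square integrable.

Now put $r=\rho^{-1}(R)$, and introduce the clock
\begin{equation}
t(\tau)=\int_0^\tau\frac{d\tau'}{1-C(r)}=\tau+\int_0^\tau\frac{C(r)}{1-C(r)}\,d\tau' .
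\label{clock}
\end{equation}
Since $d\rho=(1-C)\,dr$, the mean of $\int_0^\infty|C|(1-C)^{-1}d\tau$ is the left side of (\ref{lam}) at $s=s_0$. So for $s_0\ne0$ the clock is finite, continuous, and strictly increasing, and $t(\tau)\ge\tau/2$.

In the new clock $dr/dt=S$, and $S$ is a martingale with quadratic variation $2\tau=2\int(1-C)\,dt$. By uniqueness in law, $(r,S)$ is the true two-ray process (\ref{pair}). In particular,
\begin{equation}
t-\tau(t)=\int_0^tC(r_u)\,du,\qquad
\E\int_0^\infty|C(r_t)|\,dt\le K\lambda(s_0).
\label{lag}
\end{equation}

The variable $R_\tau-\rho(r_0)-\tau S_\tau=-\sqrt2\int_0^\tau u\,d{\cal B}_u$ does not involve $s_0$, and is Gaussian with variance $2\tau^3/3$. Integration over $s_0$ makes $S_\tau$ uniformly distributed. Changing variables from $(t,\rho)$ to $(\tau,r)$, the two factors of $1-C$ cancel, and we obtain
\begin{equation}
\int ds_0\,\E\!\int_0^\infty\!dt\;\Phi(\tau(t),r_t,s_t)
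=\int_0^\infty\!d\tau\iint dr\,ds\;\Phi(\tau,r,s)\,
g_{2\tau^3/3}\big(\rho(r)-\rho(r_0)-s\tau\big)
\label{master}
\end{equation}
for every $\Phi\ge0$. By (\ref{lam}), the identity also holds, with absolute convergence, whenever $|\Phi|\le K|C(r)|/(1+|s|)$.

\subsection{The Sum Rule}

The argument leading to (\ref{var}), applied to the cross variation of the martingales for two observation points, gives
\[
{\rm Cov}[I(x,T),I(0,T)]=-\int_0^Tdt\;\langle C(r)\,g''_{2(\Delta^2+T-t)}(s)\rangle_t,\qquad r_0=x .
\]
We integrate over $T$ at fixed $t$. This is permitted because $\int_{\Delta^2}^\infty|g_{2b}''(s)|\,db\le K(\Delta^2+s^2)^{-1/2}$. The result is
\[
\Sigma(x)=\int_0^\infty dt\;\langle C(r)\,g_{2\Delta^2}(s)\rangle_t .
\]
Applying (\ref{master}) and performing the Gaussian integral over $s$ proves (\ref{sum}).

\subsection{Comparison of the Two Clocks}

We shall also need to know at what distances the sum rule is accumulated. Take $r_0=0$. The analogue of $q$ in the clock $\tau$ is explicit:
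\begin{equation}
\tilde q(\tau,b)=\int dr\,C(r)\,g_\Lambda(\rho(r)),\qquad
\Lambda=2b\tau^2+\tfrac23\tau^3,\qquad
|\tilde q|\le K\min(\Lambda^{-1/3},\Lambda^{-3/2}).
\label{qt}
\end{equation}
The first bound follows from $g_\Lambda(z)\le K/(\sqrt\Lambda+|z|)$ and (\ref{rholow}). The second follows from $\int C\,dr=0$ and $|g_\Lambda(z)-g_\Lambda(0)|\le Kz^2\Lambda^{-3/2}$. Since $\Lambda\ge2b\tau^2$, these bounds give $\int_0^\infty\tau|\tilde q|\,d\tau\le K/b$.

Let $f(t)=\min(t,n)$, and use (\ref{master}) with $\Phi=f(\tau)C(r)g_{2b}(s)$. By the first part of (\ref{lag}),
\[
\left|\int_0^\infty\!f\,q\,dt-\int_0^\infty\!f\,\tilde q\,d\tau\right|
\le g_{2b}(0)\int ds_0\,\E\int_0^\infty\!du\,|C(r_u)|\int_u^\infty\!dt\,|C(r_t)| .
\]
By the Markov property and the second part of (\ref{lag}), the innermost integral may be replaced by $K\lambda(s_u)$. Another use of (\ref{master}) and (\ref{lam}) bounds the right side by $Kg_{2b}(0)\int\lambda^2ds$. Since $q\ge0$, we may let $n\to\infty$, and conclude that
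\begin{equation}
\int_0^\infty t\,q(t,b)\,dt\le K\,(b^{-1/2}+b^{-1})\qquad\text{for all }b>0,
\label{first}
\end{equation}
with $K$ depending only on $C$.

\section{Small Freak Index}
\label{secsmall}

In this section $T$ is fixed, $\Delta\ge1$, and $K$ may depend on $T$. We write $|\cdot|_n$ for the $L^n$ norm with respect to the currents.

\subsection{Concentration of the Quadratic Variation}

We show that for any function $b(t)$ with $\Delta^2\le b(t)\le\Delta^2+T$,
\begin{equation}
\Delta^3\int_0^T\|\nu_t\|^2dt\;\to\;\frac{c(T)}{4\sqrt\pi}\qquad\text{in }L^1\text{ as }\Delta\to\infty .
\label{lln}
\end{equation}
The two terms of $c(T)$ arise at different distances from the observer.

\emph{Straight rays.} Let $\nu_t^0=\int dp\,g_b'(p)\delta_{pt}$, and write $C(r)=\int\hat C(k)e^{ikr}dk$, where $0\le\hat C(k)\le Kk^2$. Then
\[
\|\nu_t^0\|^2=\int dk\;\hat C(k)\,k^2t^2e^{-bk^2t^2}.
\]
Substituting $t=u/\Delta$ and using dominated convergence, we find for every $0<\delta\le T$
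\begin{equation}
\Delta^3\int_0^\delta\|\nu_t^0\|^2dt\to\frac{\sqrt\pi}{4}\int\frac{\hat C(k)}{|k|}\,dk=\frac{c_0}{4\sqrt\pi},
\qquad
\Delta^3\|\nu_t^0\|^2\le\frac{K}{\Delta^2t^3}.
\label{straight}
\end{equation}
Here we used $\int\bar C\,dr=\pi\int\hat C(k)|k|^{-1}dk$, which also shows that $c_0>0$. This contribution comes from $t\sim1/\Delta$.

\emph{Effect of bending.} We claim that
\begin{equation}
\Big|\,\|\nu_t-\nu_t^0\|^2\Big|_n\le K\Delta^{-3}\sqrt{n/t},\qquad 1\le n\le\Delta^2 .
\label{bend}
\end{equation}
Write $\nu_t-\nu_t^0=\nu^{(1)}+\nu^{(2)}$, where
\[
\nu^{(1)}=\int dp\,\alpha_p\,\delta_{X_t(p)},\qquad
\nu^{(2)}=\int dp\,g_b'(p)\,(\delta_{X_t(p)}-\delta_{pt}),\qquad
\alpha_p=g_b'(p+B_p)-g_b'(p).
\]
Each squared norm is a symmetric double integral over $p$ and $p'$. At the cost of a factor of 2 we may restrict it to $|Y_{p'}|\le|Y_p|$. We then use
\begin{equation}
\int dp'\sup_{|z|\le2|Y_p|}\big(|C|+|C'|\big)\big((p-p')t+z\big)\le K\,\frac{1+|Y_p|}{t}.
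\label{schur}
\end{equation}

Since $|\alpha_{p'}|\le K\Delta^{-2}$, this gives
\[
\|\nu^{(1)}\|^2\le\frac{K}{\Delta^2t}\int dp\,|\alpha_p|\,(1+|Y_p|),\qquad
|\alpha_p|\le K\Delta^{-3}|B_p|\,e^{(|B_p|-|p|)/\sqrt b}.
\]
For $n\le\Delta^2$, the $L^{3n}$ norms of $B_p$, $e^{|B_p|/\sqrt b}$, and $1+|Y_p|$ are at most $K\sqrt{nt}$, $K$, and $K\sqrt n$. By the H\"older and Minkowski inequalities, the $L^n$ norm of $\|\nu^{(1)}\|^2$ is at most $K\Delta^{-4}n/\sqrt t$. This is within the bound (\ref{bend}), because $\sqrt n\le\Delta$.

For $\nu^{(2)}$ the kernel is
\[
C(z+Y_p-Y_{p'})-C(z-Y_{p'})-C(z+Y_p)+C(z),\qquad z=(p-p')t .
\]
If $|Y_p|\le1$, apply the mean value theorem to each pair of terms. Otherwise bound the four terms separately. In both cases (\ref{schur}) bounds the integral of the absolute value over the allowed $p'$ by $K|Y_p|/t$. Hence
\[
\|\nu^{(2)}\|^2\le\frac{K}{\Delta^2t}\int dp\,|g_b'(p)|\,|Y_p| .
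\]
The $L^n$ norm of the right side is at most $K\Delta^{-3}\sqrt{nt}$. This proves (\ref{bend}).

\emph{Averaging over directions.} Fix $t>0$ and put $\phi=g_1'$. Then
\[
b^{3/2}\|\nu_t\|^2=\frac1{\sqrt b}\iint dp\,ds\;
\phi\Big(\frac{P_t(p)}{\sqrt b}\Big)\phi\Big(\frac{P_t(p+s)}{\sqrt b}\Big)\,C\big(X_t(p+s)-X_t(p)\big).
\]
Replace the product of the two $\phi$ factors by $\phi(p/\sqrt b)^2$. By stationarity, the $L^1$ error is at most
\[
\int ds\;\E\,\big|C\big(X_t(s)-X_t(0)\big)\big|\int du\,
\Big|\phi\Big(u+\frac{P_t(0)}{\sqrt b}\Big)\phi\Big(u+\frac{P_t(s)}{\sqrt b}\Big)-\phi(u)^2\Big| .
\]
This tends to zero by dominated convergence, since $\langle|C|\rangle_t<\infty$.

What remains is the average, with weight $b^{-1/2}\phi(p/\sqrt b)^2$, of
\[
Z_p=\int ds\;C\big(X_t(p+s)-X_t(p)\big).
\]
This is an integrable stationary process with mean $\langle C\rangle_t$. It is generated by the Galilean shears of $W$. The covariance between $W$ and its shear by $p$ has the form $\int C(x-x'+pu)\,du$, over a bounded interval of $u$, and vanishes as $|p|\to\infty$. A Gaussian system with this property is mixing~\cite{cfs}. We apply the mean ergodic theorem, approximating $\phi^2$ in $L^1$ by step functions. Since $\int\phi^2=1/(4\sqrt\pi)$,
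\begin{equation}
\Delta^3\|\nu_t\|^2\to\frac{\langle C\rangle_t}{4\sqrt\pi}\qquad\text{in }L^1 .
\label{erg}
\end{equation}
Together with (\ref{straight}) and (\ref{bend}), this gives $0\le\langle C\rangle_t\le K/\sqrt t$. So $c(T)$ is finite and nondecreasing, and $c(0^+)=c_0$.

We can now assemble (\ref{lln}). On $[\delta,T]$, the limit (\ref{erg}) may be integrated over $t$, with domination supplied by (\ref{straight}) and (\ref{bend}). On $[0,\delta]$, the triangle inequality and (\ref{bend}) show that replacing $\nu_t$ by $\nu_t^0$ changes $(\Delta^3\int_0^\delta\|\nu_t\|^2dt)^{1/2}$ by at most $K\delta^{1/4}$ in $L^2$. Letting $\Delta\to\infty$ and then $\delta\to0$ proves (\ref{lln}).

\subsection{Crest Height Distribution}

Take $b(t)=\Delta^2+T-t$. The mean of (\ref{lln}) is the variance formula in (\ref{clt}). Furthermore, $[M]_T/\epsilon^2\to1$ in probability. A continuous martingale is a Brownian motion run for a time equal to its quadratic variation~\cite{ry}. Hence $Z=(I-1)/\epsilon$ converges in law to a standard Gaussian.

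Convergence in law does not suffice for large $h$, so we bound all moments of $Z$. For continuous martingales and $n\ge2$ one has $|M_T-M_0|_n\le K\sqrt n\,\big|[M]_T\big|_{n/2}^{1/2}$, with an absolute constant~\cite{ck}. With (\ref{straight}) and (\ref{bend}), this gives $|Z|_n\le Kn^{3/4}$ for $2\le n\le\Delta^2$.

For $n\ge\Delta^2$, apply Minkowski's inequality directly to (\ref{back}). Two Gaussian integrals give
\[
|I|_n\le\int dp\;\big|g_{\Delta^2}(P_T(p))\big|_n=(1+nT/\Delta^2)^{(n-1)/2n}\le K\sqrt n/\Delta .
\]
Since $\Delta^{1/2}\le n^{1/4}$ in this range, we again have $|Z|_n\le Kn^{3/4}$. Summing the exponential series, $\E\,e^{z|Z|}$ is bounded uniformly in large $\Delta$ for each $z$. This completes the proof of (\ref{clt}).

Finally, (\ref{mix}) may be written as
\[
\frac{P(H)}{P_{\rm Rayleigh}(H)}=\E\,F(\epsilon Z),\qquad F(z)=\exp\frac{hz}{1+z}\le e^{hz}\quad(z>-1).
\]
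To prove uniformity in (\ref{main}), it suffices to consider sequences along which $h\epsilon$ has a finite limit $z_0$.

If $z_0>0$, then $F(\epsilon Z)$ is uniformly integrable and its mean tends to $e^{z_0^2/2}$. This agrees with (\ref{main}).

If $z_0=0$, we use
\[
\big|F(z)-1-hz-\tfrac12h(h-2)z^2\big|\le Kh^3|z|^3e^{h|z|}.
\]
For $z\ge-1/2$ this is Taylor's theorem, and for $z<-1/2$ the left side is at most $Kh^2$. Therefore
\[
\E\,F(\epsilon Z)=1+\tfrac12h(h-2)\epsilon^2+O(h^3\epsilon^3).
\]
Since $h(h-2)\ge h^2/3$ for $h\ge3$, we obtain (\ref{main}) in this case as well.

\section{Long-Distance Behavior}
\label{seclong}

Let
\[
J(b)=\int_0^\infty q(t,b)\,dt=\int_0^\infty\tilde q(\tau,b)\,d\tau ,
\]
which is $\Sigma(0)$ for $\Delta^2=b$. Substitute $\tau=w/\sqrt b$. By (\ref{qt}) and dominated convergence,
\[
\lim_{b\to\infty}\sqrt b\,J(b)=\int_0^\infty dw\int dr\;C(r)\,g_{2w^2}(\rho(r)).
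\]
The integral up to $w=w_1$ is an exponential integral, with
\[
2\sqrt\pi\int_0^{w_1}g_{2w^2}(z)\,dw=\ln w_1-\ln|z|+{\rm const}+O(z^2/w_1^2).
\]
The terms independent of $z$ drop out because $\int C\,dr=0$. We are left with $-\int C\ln|\rho|\,dr$.

Now $-C=\rho'-1$, and $\rho(r)-r$ decreases rapidly. Thus $\int\rho'\ln|\rho|\,dr$ and $\int\ln|r|\,dr$, taken over the same large symmetric interval, differ by $o(1)$. It follows that
\begin{equation}
-\int C\ln|\rho|\,dr=-\int\ln\frac{\rho(r)}{r}\,dr=c_\infty,
\qquad
J(b)=[1+o(1)]\,\frac{c_\infty}{2\sqrt{\pi b}} .
\label{Jb}
\end{equation}

On the other hand, (\ref{lln}) with constant $b(t)$ gives $\int_0^TQ(t,b)\,dt\sim c(T)/(4\sqrt\pi\,b^{3/2})$ as $b\to\infty$. By (\ref{qdef}),
\[
\int_0^Tq(t,b)\,dt=[1+o(1)]\,\frac{c(T)}{2\sqrt{\pi b}} .
\]
For $b\ge1$, the remainder $\int_T^\infty q\,dt$ lies between $0$ and $K/(T\sqrt b)$, by (\ref{first}). Comparison with (\ref{Jb}) proves (\ref{climit}).

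Next, fix any $\Delta>0$. From (\ref{var}) and (\ref{qdef}),
\[
\int_T^\infty\epsilon^2(T')\,dT'=\int_0^\infty q\big(t,\Delta^2+\max(T-t,0)\big)\,dt .
\]
Split the right side at $t=u<T$. Since $q$ is nonnegative and nonincreasing in $b$,
\[
J(\Delta^2+T)\le\int_T^\infty\epsilon^2(T')\,dT'\le J(\Delta^2+T-u)+\frac1u\int_0^\infty t\,q(t,\Delta^2)\,dt .
\]
The choice $u=T^{3/4}$, with (\ref{first}) and (\ref{Jb}), proves (\ref{far}).

\section{Fine Structure and Finite Bandwidth}
\label{secfine}

In this section $\Delta$ is fixed. In the definition of $G$, substitute $2w^2=2\Delta^2\tau^2+2\tau^3/3$, so that $d\tau/dw=\Delta^{-1}+O(\min(w,1))$. We have $\int_0^\infty g'_{2w^2}(z)\,dw=-1/(2\sqrt\pi z)$ and $\int_0^\infty w|g'_{2w^2}(z)|\,dw\le K$. Hence
\begin{equation}
G(z)=-\frac{\ln|z|}{2\sqrt\pi\,\Delta}+G_1(z),\qquad G_1\text{ globally Lipschitz}.
\label{Glog}
\end{equation}
Inserting this in (\ref{sum}) and setting $r=xu$,
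\[
\Sigma(0)-\Sigma(x)=\frac{|x|}{2\sqrt\pi\,\Delta}\int du\;C(xu)\ln\left|1-\frac{\rho(x)}{\rho(xu)}\right|+O(|x|^3).
\]
As $x\to0$, the ratio $\rho(xu)/\rho(x)$ tends to $u^3$, together with its derivative, uniformly on bounded sets. The logarithmic singularities at $u=0$ and $u=1$ are uniformly integrable. For large $|u|$ the integrand is at most $K|u|^{-3}$, by (\ref{rholow}) and the decay of $C$. The integral therefore tends to $\int\ln|1-u^{-3}|\,du=\pi\sqrt3$, which proves (\ref{cusp}).

Consider next two components of the sea with the same angular spread and with speeds $v/\beta$ and $v/\beta'$. Their rays are driven by $\beta W$ and $\beta'W$. Choose the reference speed so that $\beta^2+\beta'^2=2$, and put
\[
\mu=\beta\beta'=1-\tfrac12(\beta-\beta')^2 .
\]
The two martingales now use $b=\Delta^2+\beta^2(T-t)$ and $b'=\Delta^2+\beta'^2(T-t)$, whose sum is unchanged. Both the cross variation and the two-ray equation (\ref{pair}) are modified only by the replacement $C\to\mu C$. The bounds in Sec.~\ref{sectwo} survive this replacement. So the integrated covariance of the two components at the same point is exactly
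\begin{equation}
\Sigma_\mu=\mu\int dr\;C(r)\,G\big(r[1-\mu\bar C(r)]\big).
\label{summu}
\end{equation}

Using (\ref{Glog}) and the integration that led to (\ref{Jb}),
\[
\Sigma_1-\Sigma_\mu=\frac1{2\sqrt\pi\,\Delta}\int dr\,\ln\left[1+\frac{(1-\mu)\bar C}{1-\bar C}\right]+O(1-\mu).
\]
Near the origin $1-\bar C\sim mr^2/6$, while the region $|r|>\delta$ contributes $O(1-\mu)$ for each $\delta>0$. Since $\int\ln(1+a^2/r^2)\,dr=2\pi|a|$, we find as $\beta-\beta'\to0$
\begin{equation}
\Sigma_1-\Sigma_\mu=[1+o(1)]\,\sqrt{\frac{3\pi}{m}}\;\frac{|\beta-\beta'|}{\Delta}.
\label{band}
\end{equation}
In Ref.~\cite{hkd}, bandwidth corrections were argued to be of second order, on the assumption that the intensity map is smooth. For the distance-integrated covariance that assumption fails at every freak index, and the decorrelation is of first order.

\section{Qualitative Observations}
\label{secqual}

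For the Gaussian-correlated stream function of Refs.~\cite{wf,hkd},
\[
\kappa=3\sqrt{\frac\pi2}\,\frac{u_0^2}{v^2\xi},\qquad
\bar C(r)=\Big(1-\frac{r^2}3\Big)e^{-r^2/2},\qquad m=5 .
\]
Then $c_0=\frac23\sqrt{2\pi}$, and (\ref{clt}) reads
\begin{equation}
\epsilon^2\simeq\frac{c(T)}{c_0}\;\frac{\sqrt\pi}{2}\,\frac{(u_0/v)^2}{(\Delta\theta)^3}.
\label{phys}
\end{equation}
The terms of the series for $c_\infty$ are elementary Gaussian integrals, $1.67+0.66+0.37+0.24+\cdots$, and they decay as $1.94\,n^{-3/2}$. Their sum is $c_\infty\approx4.8$. So the factor $c(T)/c_0$ rises from 1 to nearly 3 over distances of order $\ell$. By (\ref{main}), the freak wave enhancement predicted by first-order theory is raised to this power.

The derivation shows why first-order theory fails even as $\gamma\to0$. Most pairs of rays arriving at a point differ widely in direction, and have shared only the last few eddies. These pairs give $c_0$. A fraction of order $\gamma$ arrive within an angle $\theta_*$ of one another, and have been refracted together over the whole focal distance. Their motion cannot be treated perturbatively, and they contribute to the variance at the same order $\gamma^3$.

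For $u_0=0.5$~m/s, $v=7.81$~m/s, and $\xi=20$~km, we have $\ell\approx80$~km and $\theta_*\approx14^\circ$. The broadest sea simulated in Ref.~\cite{hkd}, with $\Delta\theta=25^\circ$, then has $\Delta\approx1.75$. Equation~(\ref{phys}) places $\epsilon$ between $0.21$ and $0.35$, while the fitted value is $0.18$. However, $T/\Delta^2$ reaches about 1 in those runs, so they lie outside the asymptotic regime. The linear fit may well be a useful interpolation there, although it is not the small-$\gamma$ law. The sum rule has no restriction on $\gamma$.

Finally, the cusp (\ref{cusp}) gives quantitative form to the observation in Ref.~\cite{hkd} that the ray density acquires finer structure downstream. Related small-scale cascades in phase space have been studied in plasmas~\cite{nastac}. In a real sea, diffraction must round off the cusps in both (\ref{cusp}) and (\ref{band}).

\section{Conclusions and Outlook}
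\label{secconc}

The Gaussian law proposed in Ref.~\cite{hkd} for the energy lumps is correct at small freak index, to the accuracy needed for large freak wave enhancements. Its width scales as $\gamma^{3/2}$, with a coefficient that contains all orders of scattering and is known in closed form both near the entrance to the eddy field and deep inside it. The resulting crest height law (\ref{main}) needs no fitting. At arbitrary freak index, the sum rules (\ref{sum}) and (\ref{summu}) reduce the integrated covariance to quadratures.

Several limitations remain. At intermediate distances, $c(T)$ is given by a two-ray average and by the bounds $c_0\le c(T)\le c_\infty$, not by an explicit formula. The decay law (\ref{far}) is established for averages over distance, not pointwise. We have not treated heights with $h\gg\Delta^{3/2}$, or the full distribution of $I$ at $\gamma\sim1$. All results concern linear waves in the small-angle ray limit. Within that limit they provide exact benchmarks for simulations, and a derived input for nonlinear theories of freak wave formation.

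\end{document}
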